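\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ns}{n\!\!\!/}

\title{Reciprocity in nuclear matter:\\ Relating Drell-Yan to deep inelastic
scattering without an energy loss model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We relate the nuclear suppression of forward Drell-Yan pairs to that of leading
pions in deep inelastic scattering, with no adjustable parameter. At fixed
energy transfer to the nucleus the two production ratios are equal at leading
power and leading order in the hard scattering, whatever the amount of energy
loss, shadowing or absorption. Incoming and outgoing eikonal partons are shown
to have the same energy loss distribution, to all orders in the coupling and in
opacity. In the chiral limit, causality further bounds the difference between
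the two ratios without use of factorization.
\end{abstract}

A fast parton crosses the nucleus before the hard collision in the Drell-Yan
(DY) process, and after it in deep inelastic scattering (DIS). Arleo~\cite{Arleo}
proposed to predict the second situation from the first. He fitted a transport
coefficient, $\hat q=0.72\pm0.54$~GeV/fm$^2$, to NA3 data in $\pi^-$-A
collisions and used it to describe the hadron attenuation seen by HERMES. This
requires two energy loss distributions, $D^{\rm in}$ and $D^{\rm out}$, which
were computed for independent gluon emission and multiple soft
scattering~\cite{BDMSq,weights}. It also requires shadowing and hadron
absorption to be under control.

How much of the link between the two processes follows from QCD alone? The
initial-state loss is one third of the final-state loss in~\cite{Arleo}, and much
larger than it in~\cite{Vitev}. Peign\'e, Arleo and Kolevatov~\cite{PAK} then
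showed that the two one-gluon spectra, integrated over transverse momentum,
coincide at first order in opacity. A common perturbative description of both
reactions is now available~\cite{Ke}. Outside the nuclear context, crossing has
been applied to Born cross sections~\cite{BKM} and to threshold
logarithms~\cite{SV}. Closest to our purpose, Berger, Diehl and Pire~\cite{BDP}
found that the amplitudes for $\pi^-p\to\gamma^*n$ and $\gamma^*p\to\pi^+n$ are
complex conjugate at leading order, and a relation between them is now known to
all orders~\cite{Jia}. That result uses the reality of the nucleon's generalized
parton distributions, a property which is lost when the target breaks up.

Here we treat an arbitrary nucleus and sum over all its final states. We work at
large energy $E$ and at fixed energy $\eps$ left in the nucleus. This is the
region where a loss independent of $E$ has a finite effect, and it is also the
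Berger-Brodsky limit~\cite{BB,HJK}. Three results are obtained:
\begin{itemize}
\item The DY ratio equals the DIS attenuation ratio times the inclusive DIS
ratio, Eq.~(\ref{eq:main}). The only dynamical input is the factorization of
hard exclusive amplitudes. No nuclear effect is modeled.
\item $D^{\rm in}=D^{\rm out}$ for eikonal partons, Eq.~(\ref{eq:weights}).
This follows from an operator identity, so that it covers any number of gluons
with overlapping formation times, as well as collisional and non-perturbative
losses.
\item For each photon polarization, the difference between the two ratios is
bounded by the scaling violation of the amplitudes, Eq.~(\ref{eq:bound}). This
is derived for a massless pion.
\end{itemize}
We first write both cross sections as norms of states, and then take these points
in turn.

\section*{Drell-Yan process}

Let the nucleus $A$ be at rest in its ground state, with momentum $P_A$ and
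states normalized to $(2\pi)^3\delta^3({\bf p}-{\bf p}')$. Electromagnetism is
kept to lowest order. Consider
\begin{equation}
\pi^-(p)+A\to\gamma^*(p+\Delta)+X,\qquad p=E\,n,\qquad n=(1,0,0,1),
\end{equation}
where terms of order $m_\pi^2/E$ are dropped in $p$. The momentum
$\Delta=P_A-P_X$ taken from the target is specified by
\begin{equation}\label{eq:var}
\eps=-\Delta^0,\qquad \kappa=n\cdot\Delta>0,\qquad \Delta_\perp .
\end{equation}
The lepton pair has squared mass $M^2=2E\kappa+\Delta^2$, transverse momentum
$\Delta_\perp$ and energy fraction $x_1=1-\eps/E$. At large $E$ one has
$x_2=\kappa/m_N$.

A bin in the variables~(\ref{eq:var}) is described by a real, smooth function
$g(\Delta)$ of compact support. Since $P_X^2\ge0$ bounds $\Delta_\perp$ at fixed
$\eps$ and $\kappa$, the bin may cover all transverse momenta. For a state
$\psi$, labeled by the spin projection of the target, we define
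\begin{equation}\label{eq:norm}
\|\psi\|^2=\overline{\sum_{\rm spin}}\,\sum_X g^2(P_A-P_X)\,
|\langle X\,{\rm out}|\psi\rangle|^2
=\overline{\sum_{\rm spin}}\,\langle\psi|\,g^2(P_A-\hat P)\,|\psi\rangle ,
\end{equation}
where the bar denotes an average and $\hat P$ is the four-momentum operator. The
second form follows from completeness and no longer refers to outgoing states.

For a photon of momentum $q$ we use real polarization vectors $e_\lambda$: two
spatial unit vectors orthogonal to ${\bf q}$, and
$e_L=(|{\bf q}|,\,q^0{\bf q}/|{\bf q}|)/\sqrt{|q^2|}$. They are functions of
$\Delta$, hence of $\hat P$. With $J^\mu$ the electromagnetic current at the
origin, the DY cross section is
\begin{equation}\label{eq:DY}
\Sigma^{\rm DY}_\lambda(A)=\big\|\,e_\lambda\cdot J\,
|\pi^-(p)\,A\ {\rm in}\rangle\big\|^2 ,
\end{equation}
up to kinematic weights that do not depend on the target. The production ratio
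per nucleon in two nuclei is
$R^{\rm DY}_\lambda=(B/A)\,\Sigma^{\rm DY}_\lambda(A)/\Sigma^{\rm DY}_\lambda(B)$.
The index $\lambda$ is omitted when polarizations are not separated.

QCD is invariant under $\Theta$, the product of parity and time reversal. This
operator is antiunitary and commutes with $\hat P$ and $J^\mu$. It reverses
spins and exchanges incoming and outgoing states of the same momenta. The second
form of~(\ref{eq:norm}) gives at once
\begin{equation}\label{eq:theta}
\|\Theta\psi\|=\|\psi\| .
\end{equation}
The use of $\Theta$ to compare DY and DIS is borrowed from Collins' analysis of
transverse-momentum-dependent parton densities~\cite{Collins}.

\section*{Hadron production in deep inelastic scattering}

The reaction in which the target receives the same charge and momentum is
\begin{equation}
\gamma^*(p-\Delta)+A\to\pi^+(p)+X ,
\end{equation}
with the $z$ axis now along the produced pion. Here $Q^2=2E\kappa-\Delta^2$ and
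the photon energy is $\nu=E+\eps$, so that $(1-z)\,\nu=\eps$. At large $E$,
Bjorken $x$ equals $\kappa/m_N$ and $\Delta_\perp$ is the transverse momentum of
the pion relative to the photon. If $a_{\rm out}(p)$ annihilates an outgoing
$\pi^+$, the cross section is given by
\begin{equation}\label{eq:DIS}
\Sigma^{\rm DIS}_\lambda(A)=\big\|\,e_{\lambda\mu}\,a_{\rm out}(p)\,
J^\mu\,|A\rangle\big\|^2 ,
\end{equation}
and $R^{\rm DIS}_\lambda$ is defined like $R^{\rm DY}_\lambda$. Experiments
usually quote the attenuation ratio $R^{\pi^+}$ of pion multiplicities per DIS
event. By definition
\begin{equation}\label{eq:mult}
R^{\rm DIS}=R^{\pi^+}\,R^{\rm incl},
\end{equation}
where $R^{\rm incl}$ is the measured ratio of inclusive DIS cross sections per
nucleon.

\section*{Comparing the two processes}

At leading power the nucleus enters through the light-ray operators
\begin{equation}\label{eq:O}
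O_\ell=\bar d(\ell n)\,\ns\gamma_5\,W(\ell n,0)\,u(0),\qquad
O[C]=\int\dd k\;C(k)\int\frac{\dd\ell}{2\pi}\,e^{-ik\ell}\,O_\ell ,
\end{equation}
where $W$ is a straight Wilson line. The variable $k$ is the projection on $n$
of the momentum of the $d$ quark handed to the system $X$. The $u$ quark taken
from the nucleus carries $k+\kappa$.

We use the following factorization theorem. For $E\to\infty$ at fixed $X$,
transverse photons are suppressed by a power of $Q$, and the longitudinal
amplitude is
\begin{equation}\label{eq:fact}
{\cal N}\,\frac{\alpha_s}{Q}\,\langle X\,{\rm out}|\,O[C]\,|A\rangle
\end{equation}
up to power corrections, the operator being renormalized at the scale
$Q\simeq M$. The constant $|{\cal N}|$ is fixed by the pion distribution
amplitude and is common to both processes. The coefficient functions are
\begin{equation}\label{eq:C}
C^{\rm DIS}=C_0+{\cal O}(\alpha_s),\quad C^{\rm DY}=C_0^*+{\cal O}(\alpha_s),
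\quad C_0(k)=\frac{e_u}{k+i0}+\frac{e_d}{k+\kappa-i0}\,.
\end{equation}
The theorem is due to Collins, Frankfurt and Strikman~\cite{CFS}, whose target
may be a nucleus. Its extension to timelike photons is given in~\cite{BDP}, and
to any $X$ of fixed mass in~\cite{HJK}. The coefficients~(\ref{eq:C}) are those
of Eq.~(4) of~\cite{BDP} and, with $u\leftrightarrow d$, Eq.~(3.4)
of~\cite{HJK}.

When $X$ contains several hadrons, the matrix elements in~(\ref{eq:fact}) carry
final-state phases. Conjugating $C$ then changes their modulus in general, so
the two processes need not agree channel by channel. The sums over $X$ do agree,
as we now show.

First, no time ordering is needed in $O_\ell$. In the gauge $n\cdot A=0$ one has
$W=1$, and the two fields are independent light-front components of different
flavors on the same light front. They therefore anticommute~\cite{Jaffe}. This
matters because $\Theta$ would turn a time-ordered product into an
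anti-time-ordered one, which is not a production amplitude.

Second, $O_\ell$ is the generating function of the local twist-two operators,
\begin{equation}
O_\ell=\sum_{j\ge0}\frac{\ell^j}{j!}\;
\bar d\,(n\cdot\overleftarrow D)^j\,\ns\gamma_5\,u .
\end{equation}
Under $\Theta$ each covariant derivative changes sign, while the bilinear
acquires a phase $\zeta$ that does not depend on $j$. Thus
$\Theta\,O_\ell\,\Theta^{-1}=\zeta\,O_{-\ell}$. Being antiunitary, $\Theta$ also
conjugates $C(k)\,e^{-ik\ell}$ in~(\ref{eq:O}). The change of variable
$\ell\to-\ell$ then gives $\Theta\,O[C]\,\Theta^{-1}=\zeta\,O[C^*]$.

Finally, $|A\rangle$ is a one-particle state, for which ``in'' and ``out''
coincide. Hence $\Theta$ only reverses its spin, which is averaged over.
Equation~(\ref{eq:theta}) yields
\begin{equation}\label{eq:key}
\big\|\,O[C]\,|A\rangle\big\|=\big\|\,O[C^*]\,|A\rangle\big\|
\end{equation}
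for every $C$, every bin and every nucleus. Equivalently, the four-quark
distribution introduced for the DY process in~\cite{HJK}, completed with its
Wilson lines, is a real symmetric kernel. Equation~(\ref{eq:key}) involves no
expansion.

Inserting~(\ref{eq:fact}) and~(\ref{eq:C}) in~(\ref{eq:key}), we find that
$\Sigma_L^{\rm DY}(A)$ and $\Sigma_L^{\rm DIS}(A)$ are equal at leading order.
Dividing by the same relation for $B$ and using~(\ref{eq:mult}), we obtain
\begin{equation}\label{eq:main}
R^{\rm DY}(x_1,x_2)=R^{\pi^+}(z,x)\;R^{\rm incl}(x)\,
\big[\,1+{\cal O}\big(\alpha_s(Q^2)\big)\big]
\end{equation}
up to power corrections, the two sides being taken at
\begin{equation}\label{eq:match}
x_2=x,\qquad (1-x_1)\,E=(1-z)\,\nu,\qquad M^2=Q^2 .
\end{equation}
Only the hard scattering has been expanded. Rescattering, shadowing, Fermi
motion, neutron excess and hadron formation inside the nucleus are all contained
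in the matrix elements~(\ref{eq:fact}). In particular, the nuclear parton
densities that had to be assumed in~\cite{Arleo} are replaced by the measured
factor $R^{\rm incl}$.

Since $g$ is arbitrary, Eq.~(\ref{eq:main}) holds in each bin of $\Delta_\perp$.
At matched kinematics, the pair and the pion therefore show the same nuclear
broadening to this accuracy. Exchanging $u$ and $d$ relates $\pi^+$ beams to
$\pi^-$ production.

\section*{Energy loss of incoming and outgoing partons}

The identity~(\ref{eq:key}) also decides the relation between $D^{\rm in}$ and
$D^{\rm out}$, independently of the factorization theorem. For this we need a
definition of these distributions that goes beyond independent emissions.

A parton with $E\gg\eps$ is eikonal: it acts on all other fields as a Wilson
line along $n$. To keep gauge invariance, we end this line far from the hard
vertex on a spectator quark. Let $c(\ell)$ be real, smooth and slowly varying,
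with support at distances $\ell>0$ much larger than $1/\kappa$ and the nuclear
size, and set
\begin{equation}
O^{\rm out}=\int_0^\infty\dd\ell\;c(\ell)\,O_\ell,\qquad
O^{\rm in}=\int_0^\infty\dd\ell\;c(\ell)\,O_{-\ell}\,.
\end{equation}
The Fourier transform $C(k)=\int\dd\ell\,c(\ell)\,e^{ik\ell}$ is concentrated at
$|k|\ll\kappa$, so it is the $u$ field that takes the momentum $\kappa$ from the
nucleus. The first operator describes a struck $u$ quark which escapes and
hadronizes at a distance $\ell$. The second describes a $\bar u$ which leaves
its spectator at a distance $\ell$ upstream and annihilates in the nucleus.

The energy lost by the fast parton is distributed as
\begin{equation}
w_A^{\rm in,\,out}(\eps,\kappa)=\overline{\sum_{\rm spin}}\,\sum_X
\delta(\eps+\Delta^0)\,\delta(\kappa-n\cdot\Delta)\,
\big|\langle X\,{\rm out}|\,O^{\rm in,\,out}\,|A\rangle\big|^2 .
\end{equation}
Since $O^{\rm out}=O[C]$ and $O^{\rm in}=O[C^*]$, Eq.~(\ref{eq:key}) gives
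\begin{equation}\label{eq:w}
w_A^{\rm in}(\eps,\kappa)=w_A^{\rm out}(\eps,\kappa)
\end{equation}
exactly, for any $c$ and any target.

Part of this loss is already present on free nucleons, and is described by
$w_0=Z\,w_p+(A-Z)\,w_n$. The medium-induced distribution $D$, normalized to
unity, is defined by the convolution on which energy loss models rest,
\begin{equation}\label{eq:conv}
w_A(\eps,\kappa)=r(\kappa)\int\dd\eps'\,D(\eps')\,w_0(\eps-\eps',\kappa),
\end{equation}
where $r$ allows for a change in the target quark density. The functions $w$ are
non-negative, vanish below a threshold in $\eps$ and grow at most as a power.
Their Laplace transforms in $\eps$ thus exist and are positive, and
$r\,\widetilde D=\widetilde w_A/\widetilde w_0$. By~(\ref{eq:w}), applied to
$A$, $p$ and $n$, the right-hand side is the same for ``in'' and ``out''. The
normalization of $D$ and the uniqueness of the Laplace transform then give
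$r^{\rm in}=r^{\rm out}$ and
\begin{equation}\label{eq:weights}
D^{\rm in}_{\bar u}(\eps)=D^{\rm out}_{u}(\eps).
\end{equation}
We do not claim that nuclear effects always take the form~(\ref{eq:conv}) with a
positive $D$. Whenever they do, a single distribution serves both processes, and
Eq.~(\ref{eq:w}) holds in any case. The exact partner of an outgoing quark is an
incoming \emph{anti}quark, as provided by a $\pi^-$ beam.

Equation~(\ref{eq:weights}) excludes the factor of three used in~\cite{Arleo}.
Let us check it on the one-gluon spectrum~\cite{BDMS,Zakharov}, where that
factor can be located. For a color charge which exists between the times $t_a$
and $t_b$,
\begin{equation}
\omega\frac{\dd I}{\dd\omega}=\frac{2\alpha_sC_F}{\omega^2}\,{\rm Re}
\int_{t_a}^{t_b}\!\dd t_2\int_{t_a}^{t_2}\!\dd t_1\;
\partial_{\bf x}\!\cdot\!\partial_{\bf y}\,
(K-K_0)({\bf x},t_2;{\bf y},t_1)\Big|_{{\bf x}={\bf y}=0}.
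\end{equation}
For multiple soft scattering, $K$ is the propagator of a two-dimensional
oscillator of mass $\omega$ and squared frequency
$\Omega^2(t)=-i\hat q(t)/2\omega$, and $K_0$ is the free propagator. One has
$\partial_{\bf x}\!\cdot\!\partial_{\bf y}K|_0=-\omega^2/\pi S^2$, where
$S(t_2,t_1)$ solves $\partial_2^2S=-\Omega^2S$ with $S=0$ and $\partial_2S=1$ at
$t_2=t_1$. The constancy of the Wronskian gives
$1/S^2=\partial_1\partial_2\ln S$. Since $\ln[S/(t_2-t_1)]$ vanishes
quadratically at $t_2=t_1$, both integrals can be done as in~\cite{Arnold}:
\begin{equation}
\omega\frac{\dd I}{\dd\omega}=\frac{2\alpha_sC_F}{\pi}\,
\ln\left|\frac{S(t_b,t_a)}{t_b-t_a}\right| .
\end{equation}

Take a uniform medium on $0<t<L$. In DIS, $t_a=0$ and $t_b\to\infty$. In DY,
$t_a\to-\infty$ and $t_b=L$. In both cases
$S=\Omega^{-1}\sin\Omega L+(t_b-t_a-L)\cos\Omega L$, and the logarithm tends to
$\ln|\cos\Omega L|$, in agreement with~(\ref{eq:weights}). The choice $t_a=0$,
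$t_b=L$ gives $\ln|\sin(\Omega L)/\Omega L|$ instead.

By the product formulas for the cosine and the sine, each of these logarithms
equals $\frac12\sum_{j\ge1}\ln(1+\omega_j^2/\omega^2)$. With
$\omega_c=\hat qL^2/2$, one has $\omega_j=\omega_c/[(j-\frac12)\pi]^2$ in the
first case and $\omega_j=\omega_c/(j\pi)^2$ in the second. The mean loss is
$\alpha_sC_F\sum_j\omega_j$, which for $\alpha_sC_F=2/3$ gives $\omega_c/3$ and
$\omega_c/9$ respectively. The value $\omega_c/9$ adopted for DY
in~\cite{Arleo} is thus what one finds by discarding emission times before the
nucleus.

The NA3 result quoted there,
$-\dd E/\dd z=(0.4\pm0.3)\,(L/10\,{\rm fm})$~GeV/fm, should accordingly be
equated to $\omega_c/3L$. This gives $\hat q=0.24\pm0.18$~GeV/fm$^2$. The
coefficient $1/3$ is the one used in~\cite{dy} and again in~\cite{ANP}; what is
new is that the equality of the two losses survives all higher orders. In the
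eikonal limit, the HERMES comparison of~\cite{Arleo} corresponds to three times
the mean loss fitted to DY data.

\section*{Transverse photons and finite energies}

The theorem~(\ref{eq:fact}) says nothing about the nuclear dependence of
transverse photons, which dominate unless $x_1$ is close to one~\cite{BB}. They
can be reached by an argument of the Pomeranchuk type~\cite{Logunov}. The nearest
precedent is due to Petrov~\cite{Petrov}, who related DIS to inclusive
annihilation at fixed missing mass. In this section the pion is massless, so that
$p=En$ is exactly on shell.

Let $\phi$ be a normalized interpolating field which annihilates $\pi^+$ and
creates $\pi^-$. Consider the retarded amplitude
\begin{equation}\label{eq:ret}
{\cal M}^\mu(E)=i\int\dd^4y\;e^{iE\,n\cdot y}\;
\Box_y\Big\{\theta(y^0)\,[\phi(y),J^\mu]\Big\}\,|A\rangle ,
\end{equation}
viewed as a state with the norm~(\ref{eq:norm}). By causality the integrand
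vanishes outside the forward light cone, in which $n\cdot y\ge0$. As in the
derivation of forward dispersion relations~\cite{GGT}, ${\cal M}$ is therefore
analytic for ${\rm Im}\,E>0$. The states $A$ and $X$ remain physical in this
continuation, because the photon virtuality is free to vary with $E$.

For real $E>0$, the reduction formula and $a_{\rm out}|A\rangle=0$ give
\begin{align}
{\cal M}^\mu(E)&=[a_{\rm out}(p),J^\mu]\,|A\rangle
=a_{\rm out}(p)\,J^\mu|A\rangle,\\
{\cal M}^\mu(-E)&=-[b^\dagger_{\rm out}(p),J^\mu]\,|A\rangle
=J^\mu|\pi^-(p)\,A\ {\rm out}\rangle-b^\dagger_{\rm out}(p)\,J^\mu|A\rangle ,
\end{align}
where $b^\dagger_{\rm out}$ creates a $\pi^-$. The last term has an energy of at
least $M_A+E$, and lies outside the bin once $E>\eps$. The remaining term is not
the DY amplitude, since it involves an outgoing state. By~(\ref{eq:theta}),
however, it has the same norm after contraction with a real polarization vector.

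The polarization vectors of $q=En-\Delta$ are algebraic functions of $E$. They
are analytic for ${\rm Im}\,E>0$ and $|E|>E_0$, where $E_0$ depends on the bin
and is chosen larger than all its values of $\eps$. At $-E$ the momentum $q$ is
minus that of the DY photon, and they become the DY vectors up to a phase. Hence
\begin{equation}\label{eq:cross}
\Sigma^{\rm DIS}_\lambda=\|e_\lambda\cdot{\cal M}(E)\|^2,\qquad
\Sigma^{\rm DY}_\lambda=\|e_\lambda\cdot{\cal M}(-E)\|^2\qquad(E>E_0).
\end{equation}
The two inclusive cross sections are the boundary norms of one analytic
function.

Now fix $E$ and $\tau>0$ with $Ee^{-\tau}>E_0$, and consider the upper
half-annulus $Ee^{-\tau}\le|E'|\le Ee^{\tau}$. Let $N(E')$ be any scalar
function that is analytic and has no zero there, the same for both targets. It
serves to remove powers of the energy and Sudakov factors. Put
$F_A=e_\lambda\cdot{\cal M}/N$; the two transverse polarizations may be treated
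together as components of one vector. Suppose that $F_A$ is continuous up to the
boundary, with
\begin{equation}\label{eq:hyp}
\left\|\frac{\dd F_A}{\dd\ln|E'|}\right\|\le v_A\ \ \mbox{on the two real
segments},\qquad \|F_A\|\le U_A\ \ \mbox{on the two arcs}.
\end{equation}

We integrate $F_A(Ee^s)/\sinh s$ around the rectangle $|{\rm Re}\,s|\le\tau$,
$0\le{\rm Im}\,s\le\pi$. The poles $s=0$ and $s=i\pi$ lie on the contour, with
residues $F_A(E)$ and $-F_A(-E)$. Taking principal values,
\begin{equation}
i\pi\,[F_A(E)-F_A(-E)]=\sum_\pm\int_0^\tau\dd t\;
\frac{F_A(\pm Ee^{t})-F_A(\pm Ee^{-t})}{\sinh t}+V ,
\end{equation}
where $V$ comes from the two vertical sides. Each numerator has a norm of at most
$2v_At$, and $\int_0^\infty t\,\dd t/\sinh t=\pi^2/4$. On the vertical sides
$|\sinh s|\ge\sinh\tau$, so that $\|V\|\le2\pi U_A/\sinh\tau$. It follows that
\begin{equation}\label{eq:eta}
\|F_A(E)-F_A(-E)\|\le\pi v_A+\frac{2U_A}{\sinh\tau}\equiv\eta_A\,\|F_A(E)\| .
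\end{equation}
The example $F=\ln E'$ shows that the constant $\pi$ cannot be lowered.

By the triangle inequality and~(\ref{eq:cross}), the quantity
$(\Sigma^{\rm DY}_\lambda/\Sigma^{\rm DIS}_\lambda)^{1/2}$ equals $|N(-E)/N(E)|$
times a number between $1-\eta_A$ and $1+\eta_A$. The function $N$ cancels
between the two targets. For $\eta_A,\eta_B<1$ we arrive at
\begin{equation}\label{eq:bound}
\left(\frac{1-\eta_A}{1+\eta_B}\right)^2\le
\frac{R^{\rm DY}_\lambda}{R^{\rm DIS}_\lambda}\le
\left(\frac{1+\eta_A}{1-\eta_B}\right)^2 .
\end{equation}

Suppose in particular that the nuclear amplitudes scale. By this we mean that,
for some $N$, the functions $F_A$ and $F_B$ are bounded in the upper half-plane
for $|E|>E_0$, that their norms stay away from zero as $E\to+\infty$, and that
their derivatives with respect to $\ln|E|$ vanish as $E\to\pm\infty$. Choosing
$\tau=\frac12\ln(E/E_0)$ gives $\eta_A,\eta_B\to0$, and thus
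$R^{\rm DY}_\lambda/R^{\rm DIS}_\lambda\to1$.

Scaling is the amplitude form of the usual assumption that energy loss does not
depend on the parton energy. We have not derived it for transverse photons. Nor
can it be checked on cross sections alone: a factor $E^{i\beta}$ in $F_A$ leaves
their energy dependence unchanged but multiplies $R^{\rm DY}/R^{\rm DIS}$ by
$e^{-2\pi\beta}$. For a massive pion, the analyticity in the half-annulus would
also have to be assumed.

\bigskip
To summarize, the step from DY to DIS near the kinematic endpoint requires no
transport coefficient. At leading power and leading order in the hard
scattering the two nuclear ratios are equal, and the energy loss distributions of
an incoming antiquark and an outgoing quark coincide exactly in the eikonal
limit. For transverse photons the equality of the ratios is conditional on
scaling, with the error bound~(\ref{eq:bound}). No fit to data has been performed
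here, and the ${\cal O}(\alpha_s)$ and power corrections to~(\ref{eq:main}) may be
sizeable at present energies. A direct test calls for pion-induced DY and
leading-pion DIS data on the same nuclei, in the matched bins~(\ref{eq:match}).

\end{document}
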